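# A short proof of the entropy–cost inequality for diffusions with different noise coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wang bounded the relative entropy between two diffusions with different drift and noise coefficients. They deduced the entropy–cost inequality for McKean–Vlasov equations whose noise depends on both position and law. We give a short proof of both results. Their bi-coupling is replaced by a semigroup interpolation in which the logarithm is taken at the midpoint of the remaining time. Their Zvonkin transform is replaced by an energy estimate. We need no Harnack inequality, heat kernel bound or exponential moment of a coupling. The proof also removes their Dini condition: the irregular part of the drift need only be bounded and measurable.

## 1. Results

Fix $T>0$ and $K\ge1$. A pair $(a,b)$ of Borel coefficients on $[0,T]\times\mathbb R^d$, with $a$ symmetric and $b$ locally bounded, satisfies **(A)** if

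$$K^{-1}\mathrm{Id}\le a\le K\,\mathrm{Id},\qquad \mathrm{Lip}_x(a)\le K,$$
$$b=b^{(0)}+b^{(1)},\qquad |b^{(0)}|\le K,\qquad \mathrm{Lip}_x(b^{(1)})\le K.$$

Put $\sigma=\sqrt{2a}$. The equation

$$dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dW_s \tag{1}$$

has generator $L=\operatorname{tr}(a\nabla^2)+b\cdot\nabla$. It is weakly well posed, because Girsanov's theorem removes $b^{(0)}$ and leaves Lipschitz coefficients.

Take two such pairs $(a_i,b_i)$, $i=1,2$, and arbitrary initial laws $\nu_i$. Let $\mu^i_t$ be the corresponding laws at time $t$. With $L^\infty$ norms in $x$, and $(\operatorname{div}a)^k=\sum_l\partial_la^{kl}$, set

$$\alpha(s)=\|(a_1-a_2)(s)\|_\infty,\quad \beta(s)=\|(b_1-b_2)(s)\|_\infty,\quad \gamma(s)=\|\operatorname{div}(a_1-a_2)(s)\|_\infty,$$

$$D(t)=\mathbb W_2(\nu_1,\nu_2)^2+\int_0^t\alpha^2\,ds+t\int_0^t\beta^2\,ds .$$

Here $\mathbb W_2$ is the quadratic Wasserstein distance. We write $\operatorname{Ent}$ for relative entropy. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $K,T,d$.

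**Theorem 1.** *Let both pairs satisfy (A), and let $0<t\le T$.*

**(a)** $\mathbb W_2(\mu^1_t,\mu^2_t)^2\le C\,D(t)$.

**(b)** *We have*
$$\operatorname{Ent}(\mu^1_t|\mu^2_t)\le C\Big(\frac{D(t)}t+\int_{t/2}^t\gamma^2\,ds+\sup_{[t/2,t]}\alpha^2\Big).$$

**(c)** *If $b_1$ and $\operatorname{div}a_1$ are $K'$-Lipschitz in $x$, then (b) holds without the term $\sup\alpha^2$, with $C$ depending also on $K'$.*

Next let the coefficients depend also on a measure in $\mathscr P_2$, the space of laws with finite second moment. Consider

$$dX_s=b(s,X_s,\mathscr L_{X_s})\,ds+\sqrt{2a(s,X_s,\mathscr L_{X_s})}\,dW_s. \tag{2}$$

As usual, solutions are required to have bounded second moments on $[0,T]$. Assumption **(B)** has two parts.

- For every $\mu\in C([0,T];\mathscr P_2)$, the frozen pair $(a(s,x,\mu_s),b(s,x,\mu_s))$ satisfies (A) with the same $K$.
- Uniformly in $s$, the maps $\mu\mapsto a(s,\cdot,\mu)$, $b(s,\cdot,\mu)$ and $\operatorname{div}a(s,\cdot,\mu)$ are $K$-Lipschitz from $\mathbb W_2$ to the uniform norm.

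**Theorem 2.** *Under (B), equation (2) is weakly and strongly well posed for initial laws in $\mathscr P_2$. If $P_t^*\nu$ is the law at time $t$ of the solution with initial law $\nu$, then*

$$\operatorname{Ent}(P_t^*\nu_1|P_t^*\nu_2)\le \frac Ct\,\mathbb W_2(\nu_1,\nu_2)^2,\qquad 0<t\le T,\quad \nu_1,\nu_2\in\mathscr P_2 .$$

### Previous work

Bogachev, Röckner and Shaposhnikov [BRS] bounded the entropy between diffusions with the same initial law. For a Dirac initial law their bound generally diverges at time $0$ when $a_1\ne a_2$. Huang and Wang [HW] proved the entropy–cost inequality for noise depending on the law but not on the position.

The general case is due to Ren and Wang [RW, Sections 3 and 4]. They prove Theorem 1(b), (c) and Theorem 2 in the following weaker form.

- The drift $b^{(0)}$ must be Dini continuous in $x$ (for at least one of the two pairs, in Theorem 1).
- Their bound has $t^{-1}\int_0^t\beta^2$ in place of $\int_0^t\beta^2$. It also has $[\varepsilon t,t]$, for some $\varepsilon\le\frac12$, in place of $[t/2,t]$.
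- In (c), both $a_1$ and $b_1$ must have bounded first and second derivatives. (A constant is missing from their printed statement; see the final remark.)

Their proof inserts a third diffusion and splits the entropy into an entropy term and a Rényi term. The first is estimated by [BRS] and two-sided heat kernel bounds [MPZ], with a quantitative Malliavin estimate for (c). The second needs a Harnack inequality with power for singular equations [R] and an exponential moment bound for a coupling. That bound rests on a Zvonkin transform with bounded Hessian, built from parabolic $L^p$–$L^q$ theory and Hessian bounds for heat kernels.

The later papers [HRW1, HRW2] apply the bi-coupling to other models, and I know of no proof of these theorems that avoids it. Part (a) is known: [HRW1, Theorem 1.1] proves it for more singular coefficients by a Zvonkin transform. The entropy estimate in that paper, Theorem 1.3, keeps the Dini condition.

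### What is new

The main contribution is the proof, which uses none of the estimates just listed. It has three steps.

1. A midpoint interpolation reduces the entropy bound to $L^2$ estimates and Fisher information (Section 3).
2. Stam's inequality bounds the Fisher information (Section 4).
3. The same Fisher information bound gives the $L^2$ estimates by integration by parts (Section 5).

The three improvements over [RW] listed above come out of this proof.

## 2. Standard facts

Call a pair satisfying (A) *smooth* if $a,b^{(0)},b^{(1)}$ are $C^\infty$ and their $x$-derivatives of each positive order are bounded. Let $X^x_{s,t}$ be the solution of (1) started from $x$ at time $s$, and let $P_{s,t}g(x)=\mathbb Eg(X^x_{s,t})$. For smooth pairs the following facts are classical; see [K1, Chapter 2], [Ku], [Nu, Chapter 2] and [MPZ, Section 2].

- The flow is smooth in $x$. Its derivatives have moments of all orders, bounded uniformly in $(s,t,x)$. It can be differentiated in $L^2$ with respect to a parameter in the coefficients. The Kolmogorov equations hold classically.
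- For $t>s$, the law of $X^x_{s,t}$ has a Schwartz density, locally uniformly in $t$, which solves the Fokker–Planck equation.

These facts serve only to justify calculations. No constant from them enters our estimates.

For a Schwartz probability density $\rho$, put

$$H=-\int\rho\log\rho,\qquad I=\int_{\{\rho>0\}}\frac{|\nabla\rho|^2}{\rho},\qquad N=\frac{e^{2H/d}}{2\pi e}.$$

Cauchy–Schwarz gives $\int|\nabla\rho|\le\sqrt I$. For every $z\in\mathbb R^d$,

$$\frac dI\le N\le\frac1d\int|y-z|^2\rho(y)\,dy. \tag{3}$$

The left inequality is Stam's [S], a form of the Gaussian logarithmic Sobolev inequality [C]. The right one says that Gaussians maximize entropy for a given variance.

We also use the variational formula

$$\operatorname{Ent}(\mu|\nu)=\sup_{g\in C_c^\infty}\{\mu(g)-\log\nu(e^g)\}. \tag{4}$$

Both $\operatorname{Ent}$ and $\mathbb W_2^2$ are jointly convex and jointly lower semicontinuous under weak convergence. Matrix norms are Hilbert–Schmidt norms.

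**In Sections 3–5 all pairs are smooth and all initial laws are Dirac masses.**

## 3. The midpoint interpolation

Let $L_i$ be the generator of the $i$-th diffusion, and let $I_1(s)$ be the Fisher information of $\mu^1_s$.

**Lemma 3.** *Suppose that, for some $\kappa>0$, the semigroup $P$ of the second diffusion satisfies*

$$\kappa\,|\nabla P_{s,m}f|^2\le P_{s,m}\langle a_2(m)\nabla f,\nabla f\rangle,\qquad s\le m,\quad f\in C_b^\infty. \tag{5}$$

*Then for $0<r<t\le T$,*

$$2\kappa\operatorname{Ent}(\mu^1_t|\mu^2_t)\le\frac{\mathbb W_2(\mu^1_r,\mu^2_r)^2}{t-r}+\int_r^t\big(\alpha\sqrt{I_1}+\beta+\gamma\big)^2ds .$$

*Proof.* Fix $g\in C_c^\infty$. For $s\le m\le t$ put

$$v_m=\log P_{m,t}e^g,\qquad G_{s,m}=P_{s,m}v_m .$$

The backward equation gives $(\partial_m+L_2)v_m=-\langle a_2\nabla v_m,\nabla v_m\rangle$. Hence, by the Kolmogorov equations and (5),

$$(\partial_s+L_2)G_{s,m}=0,\qquad \partial_mG_{s,m}=-P_{s,m}\langle a_2\nabla v_m,\nabla v_m\rangle\le-\kappa|\nabla G_{s,m}|^2. \tag{6}$$

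We move $(s,m)$ from $(t,t)$ to $(r,\frac{r+t}2)$, and then to $(r,r)$. On the first leg, the negative term in (6) absorbs the difference of the generators. On the second, it absorbs the cost of transporting $\mu^1_r$ to $\mu^2_r$.

*First leg.* Let $w_s=G_{s,(s+t)/2}$. Then $w_t=g$ and

$$(\partial_s+L_2)w_s\le-\tfrac\kappa2|\nabla w_s|^2.$$

Let $\rho$ be the density of $\mu^1_s$. Put $A=\alpha\sqrt{I_1}+\beta+\gamma$ and $\ell=\mu^1_s(|\nabla w_s|^2)^{1/2}$. Integration by parts and Cauchy–Schwarz give

$$\mu^1_s\big((L_1-L_2)w_s\big)=\int\big\langle \rho\,(b_1-b_2)-\rho\operatorname{div}(a_1-a_2)-(a_1-a_2)\nabla\rho,\ \nabla w_s\big\rangle\le A\ell .$$

Therefore $\frac d{ds}\mu^1_s(w_s)\le A\ell-\frac\kappa2\ell^2\le A^2/(2\kappa)$, and

$$\mu^1_t(g)\le\mu^1_r(w_r)+\frac1{2\kappa}\int_r^tA^2\,ds. \tag{7}$$

*Second leg.* Given $x,y\in\mathbb R^d$, let $z_m$ move at constant speed from $y$ at $m=r$ to $x$ at $m=(r+t)/2$. By (6),

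$$\frac d{dm}G_{r,m}(z_m)\le\big(-\kappa|\nabla G_{r,m}|^2+|\dot z|\,|\nabla G_{r,m}|\big)(z_m)\le\frac{|\dot z|^2}{4\kappa}=\frac{|x-y|^2}{\kappa(t-r)^2}.$$

Thus

$$w_r(x)\le v_r(y)+\frac{|x-y|^2}{2\kappa(t-r)}.$$

Integrate this against an optimal coupling of $\mu^1_r$ and $\mu^2_r$. Jensen's inequality gives $\mu^2_r(v_r)\le\log\mu^2_t(e^g)$, so

$$\mu^1_r(w_r)\le\log\mu^2_t(e^g)+\frac{\mathbb W_2(\mu^1_r,\mu^2_r)^2}{2\kappa(t-r)}.$$

Insert this in (7) and apply (4). ∎

The second leg is the classical semigroup proof of the log-Harnack inequality [BGL, RöW]. The integration by parts is that of [BRS], and the restriction of it to times away from $0$ follows [RW]. The midpoint lets the two estimates be added, so no substitute for a triangle inequality is needed.

## 4. Fisher information

The next argument is a version of Nash's entropy method [Na].

**Lemma 4.** *Let $H(t)$ and $I(t)$ be the entropy and Fisher information of $X^x_{0,t}$. For $0<t\le T$,*

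$$\Big|H(t)-\frac d2\log t\Big|\le C,\qquad \int_{t/2}^tI\,ds\le C,\qquad\int_0^t\sqrt I\,ds\le C\sqrt t .$$

*The same bounds hold from any starting time, with $t$ the elapsed time.*

*Proof.* The density solves $\partial_s\rho=\operatorname{div}(a\nabla\rho+\rho\operatorname{div}a-\rho b)$. Hence

$$H'=\int\frac{\langle a\nabla\rho,\nabla\rho\rangle}\rho+\int\langle\operatorname{div}a-b^{(0)},\nabla\rho\rangle+\int\rho\operatorname{div}b^{(1)}.$$

To justify this in time-integrated form, test the equation with $\log(\rho+\delta)$ and let $\delta\downarrow0$. The first term converges monotonically, and the others by domination. By (A),

$$H'\ge \frac IK-C\sqrt I-C\ge\frac I{2K}-C. \tag{8}$$

By (8) and Stam's inequality, $N'=\frac2dNH'\ge K^{-1}-CN$. Since $N\ge0$, this gives $N(t)\ge ct$.

For the upper bound, let $\dot z_s=b^{(1)}(s,z_s)$ with $z_0=x$. Itô's formula and Gronwall's lemma give $\mathbb E|X^x_{0,t}-z_t|^2\le Ct$. So $N(t)\le Ct$ by (3). This proves the first bound.

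In particular $H(t)-H(t/2)\le C$, and integrating (8) gives the second bound. By Cauchy–Schwarz, $\int_{t/2}^t\sqrt I\le C\sqrt t$. Summing over dyadic intervals gives the third. ∎

## 5. The derivative of the flow

Fix $t\le T$. For $s\le t$ define the symmetric matrix

$$Q_s(x)=\mathbb E\big[(\nabla X^x_{s,t})^{\mathsf T}\,\nabla X^x_{s,t}\big].$$

Let $B=\nabla b$ and $S_k=\nabla(\sigma e_k)$ be the Jacobian matrices of the drift and of the columns of $\sigma$. Let $V_k=(\sigma e_k)\cdot\nabla$.

A derivative $J$ of the flow with respect to its starting point solves $dJ=BJ\,ds+\sum_kS_kJ\,dW^k$. By the flow property, $\langle Q_s(X_s)J_s,J_s\rangle=\mathbb E[|J_t|^2\mid\mathscr F_s]$ is a martingale. Its drift vanishes, which is the backward equation

$$(\partial_s+L)Q+B^{\mathsf T}Q+QB+\sum_k\big(S_k^{\mathsf T}QS_k+S_k^{\mathsf T}(V_kQ)+(V_kQ)S_k\big)=0,\qquad Q_t=\mathrm{Id}. \tag{9}$$

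Assumption (A) bounds $\sigma$, $S_k$ and $\nabla b^{(1)}$, but not $\nabla b^{(0)}$. We move that derivative onto the transition density, as Davie [D] did for Brownian motion. Energy estimates for moments of derivatives appear in other settings in [BFGM, K2].

**Lemma 5.** *For all $s\le t$ and $x\in\mathbb R^d$,*

$$|Q_s(x)|^2+\mathbb E\int_s^t|\nabla Q_r|^2(X^x_{s,r})\,dr\le C .$$

*Consequently (5) holds with some $\kappa=\kappa(K,T,d)>0$.*

*Proof.* By (9) and (A),

$$(\partial_r+L)|Q|^2\ge\frac2K|\nabla Q|^2-4\operatorname{tr}(Q^2\nabla b^{(0)})-C|Q|\big(|Q|+|\nabla Q|\big).$$

Let $\rho_r$ be the density of $X^x_{s,r}$, with Fisher information $I(r)$. Since $|b^{(0)}|\le K$, integration by parts gives

$$\Big|\int\rho_r\operatorname{tr}(Q_r^2\nabla b^{(0)})\Big|\le C\|Q_r\|_\infty\int\rho_r|\nabla Q_r|+C\|Q_r\|_\infty^2\sqrt{I(r)} .$$

By Young's inequality, therefore,

$$\frac d{dr}\int\rho_r|Q_r|^2\ge\frac1K\int\rho_r|\nabla Q_r|^2-C\|Q_r\|_\infty^2\big(1+\sqrt{I(r)}\big).$$

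Integrate over $[s,u]$, where $u\le t$, and use the third bound of Lemma 4:

$$|Q_s(x)|^2+\frac1K\,\mathbb E\int_s^u|\nabla Q_r|^2(X^x_{s,r})\,dr\le\|Q_u\|_\infty^2+C_0\sqrt{u-s}\,\sup_{s\le r\le u}\|Q_r\|_\infty^2. \tag{10}$$

Here $C_0=C_0(K,T,d)$, and the supremum is finite because the pair is smooth.

Put $\delta=(2C_0)^{-2}$. Taking the supremum in (10) over $x$ and over $s\in[(u-\delta)^+,u]$ shows that $\|Q_s\|_\infty^2\le2\|Q_u\|_\infty^2$ on this interval. Starting from $Q_t=\mathrm{Id}$, at most $\lceil T/\delta\rceil$ such steps give $|Q|\le C$. Then (10) with $u=t$ bounds the integral.

Finally, the chain rule and Cauchy–Schwarz give $|\nabla P_{s,t}f|^2\le|Q_s|\,P_{s,t}|\nabla f|^2$. As $t$ is arbitrary and $a\ge K^{-1}\mathrm{Id}$, this yields (5). ∎

**Lemma 6.** *For $\nu_i=\delta_{x_i}$ we have $\mathbb W_2(\mu^1_t,\mu^2_t)^2\le CD(t)$.*

*Proof.* For $\theta\in[0,1]$ put

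$$(x,b,\sigma)=(1-\theta)(x_1,b_1,\sigma_1)+\theta(x_2,b_2,\sigma_2).$$

Let $X^\theta$ solve (1) with these data, using the same Brownian motion for all $\theta$. Write $\dot b=b_2-b_1$ and $\dot\sigma=\sigma_2-\sigma_1$.

The square root is Lipschitz on symmetric matrices bounded below by $K^{-1}\mathrm{Id}$. So $|\dot\sigma|\le C\alpha$, and $(\sigma^2/2,b)$ is a smooth pair satisfying (A) with a constant depending only on $K,d$. Let $Q$ be its matrix from Lemma 5.

The derivative $J=\partial_\theta X^\theta$ solves

$$dJ=(BJ+\dot b)\,ds+\sum_k(S_kJ+\dot\sigma e_k)\,dW^k,\qquad J_0=x_2-x_1,$$

with coefficients evaluated at $(s,X^\theta_s)$. Apply Itô's formula to $\langle Q_s(X^\theta_s)J_s,J_s\rangle$. By (9), the drift terms containing neither $\dot b$ nor $\dot\sigma$ cancel. This leaves

$$\begin{aligned}\mathbb E|J_t|^2&=\langle Q_0J_0,J_0\rangle+\mathbb E\int_0^t\Big(2\langle QJ,\dot b\rangle+\sum_k\big\langle2QS_kJ+2(V_kQ)J+Q\dot\sigma e_k,\ \dot\sigma e_k\big\rangle\Big)ds\\&\le C|J_0|^2+C\int_0^t\alpha^2ds+C\,\mathbb E\int_0^t|J|\,\big(\beta+\alpha+\alpha|\nabla Q|\big)\,ds .\end{aligned}$$

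Let $M=\sup_{s\le t}\|J_s\|_{L^2}$, which is finite. By Cauchy–Schwarz and Lemma 5, the right side is at most $CD(t)+CM\sqrt{D(t)}$. The same bound holds for every earlier terminal time, since $D$ is nondecreasing. Hence $M^2\le CD(t)+CM\sqrt{D(t)}$, which gives $M^2\le CD(t)$. Therefore

$$\mathbb W_2(\mu^1_t,\mu^2_t)\le\int_0^1\|\partial_\theta X^\theta_t\|_{L^2}\,d\theta\le C\sqrt{D(t)}.\qquad∎$$

## 6. Proof of Theorem 1

By joint convexity it suffices to treat $\nu_i=\delta_{x_i}$ and then integrate against an optimal coupling of $\nu_1$ and $\nu_2$.

### Smooth pairs

Part (a) is Lemma 6. Lemma 3 with $r=t/2$, together with Lemmas 5 and 6, gives

$$\operatorname{Ent}(\mu^1_t|\mu^2_t)\le C\Big(\frac{D(t)}t+\int_{t/2}^t\gamma^2ds+\int_{t/2}^t\alpha^2I_1\,ds\Big). \tag{11}$$

Since $\int_{t/2}^tI_1\le C$ by Lemma 4, part (b) follows.

For (c), it suffices by (11) to show that $I_1(t)\le C/t$ for all $t\in(0,T]$, where $C$ may now depend on $K'$. We deduce this from (b) by a shift, as in Wang's shift Harnack inequality [W].

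Let $X$ be the first diffusion, with densities $\rho_s$, and let $z\in\mathbb R^d$. The process $X_s+sz/t$ has coefficients

$$a_1(s,y-sz/t),\qquad b_1(s,y-sz/t)+z/t.$$

These form a smooth pair satisfying (A), with $z/t$ placed in the Lipschitz part of the drift. Comparing it with $(a_1,b_1)$ on $[0,t]$, we have $\alpha+\gamma\le C|z|$ and $\beta\le C|z|/t$. Entropy dominates the squared Hellinger distance, so (b) gives

$$\int\big(\sqrt{\rho_t(y)}-\sqrt{\rho_t(y-z)}\big)^2dy\le\operatorname{Ent}\big(\rho_t\,\big|\,\rho_t(\cdot-z)\big)\le\frac{C|z|^2}t .$$

Divide by $|z|^2$ and let $z\to0$ along each coordinate axis. Fatou's lemma gives $I_1(t)\le C/t$.

### General pairs

Fix $t$. For times $s>t$, redefine $a_i=\mathrm{Id}$ and $b_i^{(0)}=b_i^{(1)}=0$. Let $\eta$ be a smooth probability density with compact support in $(0,1)\times\mathbb R^d$. Replace each coefficient $f$ by

$$f_n(s,x)=\int f(s+\tau/n,\ x+y/n)\,\eta(\tau,y)\,d\tau\,dy.$$

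The new pairs are smooth and satisfy (A) with the same $K$. The hypothesis of (c) is preserved. The averaging looks forward in time, and $\alpha,\beta,\gamma$ now vanish after time $t$. By Jensen's inequality, none of the right sides in Theorem 1 increases.

By lower semicontinuity, it remains to check that the laws at time $t$ converge weakly. We do this for either pair and drop the index $i$.

For almost every $s$, the mollified coefficients converge at almost every $x$, and the Lipschitz ones then converge at every $x$. Let $Y^n$ and $Y$ solve the mollified and original equations with $b_n^{(0)}$ and $b^{(0)}$ deleted. Gronwall's lemma and dominated convergence give $Y^n_s\to Y_s$ in $L^2$.

By Girsanov's theorem, the mollified diffusion has the law of $Y^n$ under the weight

$$\exp\Big(\int_0^t\langle\xi^n_s,dW_s\rangle-\frac12\int_0^t|\xi^n_s|^2ds\Big),\qquad\xi^n_s=(\sigma_n^{-1}b_n^{(0)})(s,Y^n_s).$$

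The same holds without the index $n$. The $\xi^n$ are uniformly bounded, so the weights are bounded in $L^2$. It therefore suffices to show that $b_n^{(0)}(s,Y^n_s)\to b^{(0)}(s,Y_s)$ in probability for almost every $s>0$.

The densities $\rho^n$ of $Y^n_s$ have bounded second moments, and $\sup_n\int\rho^n\log\rho^n<\infty$ by Lemma 4. They are thus tight and uniformly integrable. Given $\varepsilon>0$, Egorov's theorem provides a compact set $F$ such that

$$\sup_n\mathbb P(Y^n_s\notin F)\le\varepsilon\qquad\text{and}\qquad b_n^{(0)}(s,\cdot)\to b^{(0)}(s,\cdot)\ \text{uniformly on }F.$$

In particular, the restriction of $b^{(0)}(s,\cdot)$ to $F$ is continuous. Also $\mathbb P(Y_s\notin F)\le\varepsilon$, because $F$ is closed. Since $Y^n_s\to Y_s$ in probability and $\varepsilon$ is arbitrary, the required convergence follows. ∎

## 7. Proof of Theorem 2

For $\nu\in\mathscr P_2$ and $\mu\in C([0,T];\mathscr P_2)$, let $\Phi_\nu(\mu)$ be the curve of laws of the equation frozen at $\mu$ with initial law $\nu$. The coefficients grow at most linearly, so this curve lies in $C([0,T];\mathscr P_2)$. By Theorem 1(a) and (B),

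$$\mathbb W_2\big(\Phi_\nu(\mu)_t,\Phi_{\nu'}(\mu')_t\big)^2\le C\,\mathbb W_2(\nu,\nu')^2+C\int_0^t\mathbb W_2(\mu_s,\mu'_s)^2ds. \tag{12}$$

For large $\lambda$, the map $\Phi_\nu$ is therefore a contraction in the complete metric $\sup_te^{-\lambda t}\,\mathbb W_2(\mu_t,\mu'_t)$. It has a unique fixed point.

Any solution of (2) with bounded second moments has a drift of linear growth, by (B), and hence a continuous curve of laws in $\mathscr P_2$. So the solutions of (2) are exactly the solutions of the equation frozen at the fixed point. This proves weak well-posedness.

Strong well-posedness follows because the ordinary equation (1) has a pathwise unique strong solution under (A). This is Veretennikov's theorem [V], in the form [R, Theorem 2.1] also quoted in [RW]. It is used nowhere else in this paper.

Applying Gronwall's lemma to (12) at the fixed points gives

$$\sup_{s\le T}\mathbb W_2(P_s^*\nu_1,P_s^*\nu_2)\le C\,\mathbb W_2(\nu_1,\nu_2).$$

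Let $(a_i,b_i)$ be the pair frozen at $(P_s^*\nu_i)_{s\le T}$. By (B), $\alpha+\beta+\gamma\le C\,\mathbb W_2(\nu_1,\nu_2)$. Theorem 1(b) now yields

$$\operatorname{Ent}(P_t^*\nu_1|P_t^*\nu_2)\le C\Big(\frac1t+1+t\Big)\mathbb W_2(\nu_1,\nu_2)^2\le\frac Ct\,\mathbb W_2(\nu_1,\nu_2)^2.\qquad∎$$

**Remark (the constant in (c)).** The counterpart of (c) in [RW] is printed with coefficient $1$ in front of $\int\gamma^2$. The proof there gives a constant, and a constant is necessary.

To see this, take $d=t=1$, $b_i=0$, $\nu_i=\delta_0$ and $a_1=k=1/100$. For large $n$, let $a_2=k+n^{-1}\sin(nx)$ on the final time interval of length $1/(kn^2)$, and $a_2=k$ before it. Then $\int\gamma^2=100\,n^{-2}$ and $D(1)=O(n^{-4})$.

Let $X$ be the second diffusion. On the final interval, Itô's formula gives $\mathbb E\cos(2nX_s)=O(1/n)$. Hence $m(s)=\mathbb E\sin(nX_s)$, which starts from $0$, satisfies $m'=-kn^2m-n/2+O(1)$. So $|m(1)|\sim(1-e^{-1})/(2kn)$, while the same expectation vanishes for the first diffusion. Pinsker's inequality gives $\operatorname{Ent}(\mu_1^1|\mu_1^2)\ge m(1)^2/2>400\,n^{-2}$ for large $n$, which rules out the coefficient $1$.
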